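\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Heat capacity of solids beyond the Dulong-Petit value:\\
exact relation to thermal expansion and bounds at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The heat capacity of a classical anharmonic solid has been estimated as $C_v=3N(1+\alpha T)$, where $\alpha$ is the thermal expansion coefficient. For solids with pair forces that dilate uniformly, we replace this order-of-magnitude estimate by an exact relation. Its inputs are $\alpha$, the Gr\"uneisen parameter $\gamma$, the pressure derivatives of the bulk modulus and two structural numbers, both controlled by the harmonic motion of single bonds. We then go beyond perturbation theory and bound the anharmonic free energy of any crystal or glass with local interactions from both sides, at every temperature and system size. For networks of steep bonds with equal amplitudes, the bounds depend only on the static compression curve and on $\alpha T/\gamma$. They give an optimal criterion: if the cube root of the bond stiffness is convex, the temperature-averaged heat capacity never exceeds the Dulong-Petit value. We also show that with angular forces no formula built from quasiharmonic data can hold in general.
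\end{abstract}

\maketitle

\section{Introduction}

A classical solid of $N$ harmonically vibrating atoms has the Dulong-Petit heat capacity $3N$ (we set $k_{\rm B}=1$). Anharmonicity adds a term linear in temperature:
\begin{equation}
C_v=3N\left(1+AT+O(T^2)\right).
\label{def}
\end{equation}

The standard route to $A$ is an expansion of the potential energy in atomic displacements \cite{marad,leib,cowley}. It requires third- and fourth-order force constants and a sum over triples of phonons, and closed results exist for few models. The best known is for the face-centered cubic (fcc) lattice with a nearest-neighbor potential $\phi$. In the leading-term approximation, which keeps the highest derivative of $\phi$ at each order, it reads \cite{marad}
\begin{equation}
A=\frac{172.3}{4608}\frac{(\phi''')^2}{(\phi'')^3}-\frac18\frac{\phi''''}{(\phi'')^2}.
\label{mar}
\end{equation}

Andritsos {\it et al.} \cite{andr}, following Ref.~\cite{tb}, proposed to bypass the force constants with
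\begin{equation}
C_v\approx 3N(1+\alpha T),
\label{old}
\end{equation}
where $\alpha$ is the volume expansion coefficient. Their simulations of crystals, a glass and a liquid agreed with the predicted slope to about 40\% on average. Crystalline Ar was an exception, with the opposite sign. Equation (\ref{old}) comes with no error bound and no test of when it applies.

Other approaches leave this gap open. The coefficient $A$ equals the mean rate of phonon softening at constant volume \cite{barron,allen}, but this requires the thermal shift of the whole spectrum. Stacey and Isaak \cite{stacey} traced the temperature dependence of $C_v$ to the fourth derivative of a bond potential, estimated from equations of state. Mean-field bond models \cite{swin,dsouza} reproduce simulations well, but need the potential and are approximations without rigorous error bounds. On the rigorous side, the Gibbs-Bogoliubov inequality bounds the free energy from above. The lower bounds in use \cite{morris,calero} involve averages over the full anharmonic ensemble.

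In this paper we show that, for pair forces at zero pressure and a structure that dilates uniformly,
\begin{equation}
C_v=3N\left[1+\frac{\alpha T}{\gamma}\left(\sigma G_3-G_4+D\right)+O(T^2)\right],
\qquad 0\le\sigma\le\sigma_{\max},
\label{main}
\end{equation}
\begin{equation}
G_3=\frac{(B'-1)^2}{6}+\frac{\tau^2}{12},\qquad
G_4=\gamma^2+\frac{\gamma}{2}+\frac{BB''}{4}+\frac{\tau^2-\tau+2}{36},\qquad
\tau=3(B'-1)-6\gamma .
\label{G}
\end{equation}
Here $\gamma\neq0$ is the Gr\"uneisen parameter, $B$ is the bulk modulus and primes on $B$ are pressure derivatives. All are classical values at $T\to0$. The number $\sigma$ contains the whole three-phonon sum. The numbers $\sigma_{\max}$ and $D$ are given explicitly by the harmonic thermal ellipsoids of individual bonds. In a network of bonds of a common shape, $\sigma_{\max}-1$ and $D$ are of second order in the deviations of these ellipsoids from one common spheroid. No Debye, Gr\"uneisen or leading-term approximation is made, and no wave vectors are used.

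Two further results do not rely on an expansion in $T$. The first is a lower bound on the anharmonic free energy in terms of low-dimensional integrals, Eq.~(\ref{bounds}). It holds for arbitrary local interactions, including many-body ones. The second is an optimal criterion, Eq.~(\ref{crit}), for a network to stay below the Dulong-Petit value at all temperatures.

The expansion we start from is standard, and the Brascamp-Lieb inequality used below is a known theorem. To our knowledge, Eq.~(\ref{main}) with its bounds, the lower bound in Eq.~(\ref{bounds}) and the criterion are new. All results are analytical.

\section{Theory}

We first derive Eq.~(\ref{main}). The atoms vibrate about a nondegenerate energy minimum in a periodic box, with the center of mass fixed. There are $n=3N-3$ modes, and we write $3N$ for $n$ in final formulas. Let $U_j$ be the term of order $j$ in the displacements $\mathbf u_i$, and let $\langle\cdots\rangle$ be the Gaussian average with weight $e^{-U_2}$. At fixed $N$, Laplace's method gives the anharmonic free energy $F_{\rm a}=-\frac12nAT^2+O(T^3)$, with
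\begin{equation}
nA=\langle U_3^2\rangle-2\langle U_4\rangle .
\label{pert}
\end{equation}

Let $b$ label the interacting pairs $ij$, or bonds, with equilibrium lengths $r_b$ and potentials $\phi_b$ of finite range. Define
\[
a_b=r_b\phi_b',\quad k_b=r_b^2\phi_b'',\quad g_b=r_b^3\phi_b''',\quad
h_b=r_b^4\phi_b'''',\quad m_b=k_b-a_b .
\]
Split $(\mathbf u_i-\mathbf u_j)/r_b$ into a component $e_b$ along the bond and a transverse vector $\mathbf w_b$. To fourth order, the relative change of bond length is
$e+\frac12w^2-\frac12ew^2+\frac12e^2w^2-\frac18w^4$. Hence
\begin{align}
U_2&=\tfrac12\sum_b\left(k_be_b^2+a_bw_b^2\right),\qquad
U_3=\sum_be_b\left(\tfrac16g_be_b^2+\tfrac12m_bw_b^2\right),\nonumber\\
U_4&=\sum_b\left[\tfrac1{24}h_be_b^4+\left(\tfrac14g_b-\tfrac12m_b\right)e_b^2w_b^2+\tfrac18m_bw_b^4\right].
\label{U}
\end{align}
The thermal ellipsoid of a bond is specified by
\[
s_b=\langle e_b^2\rangle,\quad
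\boldsymbol\rho_b=\langle e_b\mathbf w_b\rangle,\quad
Q_b=\langle\mathbf w_b\mathbf w_b^{\rm T}\rangle,\quad t_b={\rm tr}\,Q_b .
\]
Wick's theorem gives $8\langle U_4\rangle=S_4$, where
\begin{equation}
S_4=\sum_b\left[h_bs_b^2+(2g_b-4m_b)(s_bt_b+2\rho_b^2)+m_b(t_b^2+2\,{\rm tr}\,Q_b^2)\right].
\label{S4}
\end{equation}

The cubic term couples all pairs of bonds, but it can be bounded by a sum over single bonds. Choose coordinates $z$ in which $U_2=|z|^2/2$, and write $e_b=v_b\cdot z$ and $w_b^2=z\cdot W_bz$. Then $U_3=\frac12\sum X_{ijl}z_iz_jz_l$, with
\[
X=\sum_bv_b\otimes Y_b,\qquad Y_b=\tfrac13g_bv_bv_b^{\rm T}+m_bW_b .
\]
Let $X^{\rm s}$ be the fully symmetric part of $X$, and let $|\cdot|^2$ denote the sum of squared components. Contractions that join the two factors of $U_3$ by three lines give $\frac32|X^{\rm s}|^2$. Those with one line give $\langle L^2\rangle$, where $L=z\cdot\langle\nabla U_3\rangle$. Therefore
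\begin{equation}
nA=\tfrac16S_3-\tfrac14S_4+\langle L^2\rangle,\qquad S_3=9|X^{\rm s}|^2,\qquad
L=\sum_b\left[\tfrac12(g_bs_b+m_bt_b)e_b+m_b\boldsymbol\rho_b\cdot\mathbf w_b\right].
\label{exact}
\end{equation}

Take any positive weights $\omega_b$ such that $\sum\omega_be_b^2\le2U_2$ for all displacements. They exist because $U_2$ is positive definite. For any numbers $y_b$ and any unit vector $z$, the Cauchy-Schwarz inequality gives $(\sum y_bv_b\cdot z)^2\le\sum y_b^2/\omega_b$, so that $|\sum y_bv_b|^2\le\sum y_b^2/\omega_b$. Applying this to each matrix element of $Y_b$ gives $|X|^2\le\sum|Y_b|^2/\omega_b$. Symmetrization is an orthogonal projection, so $|X^{\rm s}|\le|X|$. Finally, $|v_b|^2=s_b$, $v_b\cdot W_bv_b=\rho_b^2$ and $|W_b|^2={\rm tr}\,Q_b^2$. We obtain
\begin{equation}
0\le S_3\le S_3^{\max}=\sum_b\frac{g_b^2s_b^2+6g_bm_b\rho_b^2+9m_b^2\,{\rm tr}\,Q_b^2}{\omega_b}.
\label{S3}
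\end{equation}
Equations (\ref{exact}) and (\ref{S3}) hold for every crystal or glass with pair forces, at any pressure.

We now bring in macroscopic quantities. We take zero pressure, $\sum a_b=0$, and assume that a uniform dilation keeps each atom in force balance. This holds by symmetry when the atomic positions have no free parameters. An amorphous example is given in the next section. At linear strain $x$, the static energy is then $\sum\phi_b(r_b(1+x))$. Set
\[
K=\sum k_b,\qquad g=\sum g_b/K,\qquad h=\sum h_b/K .
\]
With the volume proportional to $(1+x)^3$, differentiation gives $K=9BV$ and
\[
P(x)/B=-3x-3(\tfrac12g-2)x^2+\dots,\qquad
B(x)/B=1+(g-3)x+(\tfrac12h-2g+5)x^2+\dots .
\]
Eliminating $x$, we find
\begin{equation}
g=3(1-B'),\qquad h=9BB''+(g-1)(g-2).
\label{gh}
\end{equation}

Two sum rules fix the mean ellipsoid. The first is equipartition, $\langle2U_2\rangle=n$. For the second, note that under strain the coefficients $k_b$ and $a_b$ in $U_2$ change at the rates $g_b$ and $m_b$. The logarithmic derivative of the product of squared frequencies with respect to $x$ is therefore $\sum(g_bs_b+m_bt_b)$, and it equals $-6n\gamma$ by the definition of $\gamma$. Thus
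\begin{equation}
\sum_b(k_bs_b+a_bt_b)=n,\qquad \sum_b(g_bs_b+m_bt_b)=-6n\gamma .
\label{sum}
\end{equation}
Using $\alpha=n\gamma/BV$, we define
\begin{equation}
s=\frac nK=\frac{\alpha}{9\gamma},\qquad \tau=-g-6\gamma ,
\label{s}
\end{equation}
in agreement with Eq.~(\ref{G}). If all bonds have the same ellipsoid, Eqs.~(\ref{sum}) force $s_b=s$ and $t_b=\tau s$. In this way thermal expansion measures both the longitudinal and the transverse amplitude.

Substituting Eq.~(\ref{gh}) and $g=-6\gamma-\tau$ shows that
\begin{equation}
36G_3=\tfrac23g^2+3\tau^2,\qquad 36G_4=h+(2g-4)\tau+2\tau^2 .
\label{G2}
\end{equation}
Since $Ks^2/n=\alpha/9\gamma$, Eqs.~(\ref{exact}) and (\ref{S3}) become Eq.~(\ref{main}), with
\begin{equation}
\sigma=\frac{S_3}{54Ks^2G_3},\qquad
\sigma_{\max}=\frac{S_3^{\max}}{54Ks^2G_3},\qquad
D=G_4+\frac{4\langle L^2\rangle-S_4}{36Ks^2}.
\label{sD}
\end{equation}

It remains to evaluate $\sigma_{\max}$ and $D$ for a network of bonds of a common shape, $\phi_b(r)=k_bf(r/r_b-1)$, with $k_b>0$, $f(0)=f'(0)=0$ and $f''(0)=1$. The topology, lengths and stiffnesses are arbitrary. Here $a_b=0$, $m_b=k_b$, $g_b=gk_b$ and $h_b=hk_b$, and we may take $\omega_b=k_b$. The condition of uniform dilation is the identity $\sum k_be_b=0$. Write
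\[
s_b=s(1+\delta_b),\quad t_b=s(\tau+\eta_b),\quad
\boldsymbol\rho_b=s\boldsymbol\nu_b,\quad Q_b=\tfrac12t_bI+s\zeta_b ,
\]
where $\zeta_b$ is traceless. Let a bar denote the average over bonds with weights $k_b/K$. Equations (\ref{sum}) say that $\bar\delta=\bar\eta=0$, so all linear terms cancel:
\begin{align}
54G_3(\sigma_{\max}-1)&=\overline{g^2\delta^2+6g\nu^2+\tfrac92\eta^2+9\,{\rm tr}\,\zeta^2},\nonumber\\
36D&=\frac{4\langle L^2\rangle}{Ks^2}-\overline{h\delta^2+(2g-4)(\delta\eta+2\nu^2)+2\eta^2+2\,{\rm tr}\,\zeta^2},\label{dev}\\
L&=s\sum_bk_b\left[\tfrac12(g\delta_b+\eta_b)e_b+\boldsymbol\nu_b\cdot\mathbf w_b\right].\nonumber
\end{align}
Both $\sigma_{\max}-1$ and $D$ are quadratic in the deviations, as stated in the Introduction.

\section{Crystals and amorphous networks}

We first apply the theory to the nearest-neighbor fcc crystal. All bonds are equivalent and each lies on a twofold axis, so $\delta=\eta=\nu=0$ and $L=0$. Positivity of $Q_b$ gives ${\rm tr}\,\zeta^2\le\tau^2/2$. For any bond potential we therefore have bounds that contain macroscopic quantities only:
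\begin{equation}
-G_4-\frac{\tau^2}{36}\le\frac{\gamma A}{\alpha}\le G_3-G_4+\frac{\tau^2}{18}.
\label{fcc}
\end{equation}
Lennard-Jones bonds have $B'=8$ and $BB''=-15$. Taking $\gamma=3$ as an illustration, we get $-2.41\le A/\alpha\le0.82$. The upper limit falls as $\gamma$ rises to its leading-term value 3.5. Throughout this range the value $A/\alpha=1$ of Eq.~(\ref{old}) is excluded.

The result becomes simpler for steep bonds. Let $-g\propto\ell$ and $h\propto\ell^2$, with $\ell\to\infty$ at fixed structure. Then $\gamma=-g/6+O(1)$. The parameter $q=\partial\ln\gamma/\partial\ln V$ obeys $18\gamma q=g^2-h+O(\ell)$. Define
\[
\Delta=\overline{\delta^2},\qquad
\sigma_0=\frac{\sum_{b,b'}k_bk_{b'}\langle e_be_{b'}\rangle^3}{\sum_bk_bs_b^2},\qquad
\sigma_1=\frac{\langle(\sum_bk_b\delta_be_b)^2\rangle}{K\Delta},
\]
where $\sigma_1$ is needed only if $\Delta>0$. The argument leading to Eq.~(\ref{S3}) shows that $\sigma_0$ and $\sigma_1$ lie between 0 and 1. The terms of order $\ell^2$ in Eq.~(\ref{exact}) are
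\[
A=s\left[(1+\Delta)\left(\tfrac16\sigma_0g^2-\tfrac14h\right)+\tfrac14\sigma_1\Delta g^2\right],
\]
which gives
\begin{equation}
\frac A\alpha=(1+\Delta)\left[\frac q2-\gamma\left(1-\tfrac23\sigma_0\right)\right]+\sigma_1\Delta\gamma+O(1).
\label{steep}
\end{equation}
The other terms on the right are of order $\ell$. At realistic $\gamma$ the remainder is not negligible, and Eq.~(\ref{main}) should be used for quantitative work.

For fcc, $\Delta=0$ and $s=1/2k$, with $k=k_b$. We recover the coefficient $1/8$ in Eq.~(\ref{mar}), and its other coefficient corresponds to $\sigma_0=0.449$. More generally, consider $M$ equivalent bonds and put $p=n/M$. The matrix $k\langle e_be_{b'}\rangle$ is a projection with diagonal $p$, so the squared off-diagonal elements of each row sum to $p(1-p)$. It follows that
\begin{equation}
|\sigma_0-p|\le\mu(1-p),
\end{equation}
where $\mu$ is the largest magnitude of the correlation coefficient between two different $e_b$. The estimate $\sigma_0\approx p$ needs only the coordination number. For fcc it gives 0.5.

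The limits on $\sigma_0$ and $\sigma_1$ cannot be narrowed in general. The value $\sigma_0=0$ occurs whenever $U_3$ vanishes by symmetry, as in a two-atom periodic cell of the body-centered cubic lattice. For the other extreme, take a rigid network with $M=n+1$. The identity $\sum k_be_b=0$ is then the only relation among the $e_b$, so that
\[
\langle e_be_{b'}\rangle=\frac{\delta_{bb'}}{k_b}-\frac1K ,
\]
with $\delta_{bb'}$ the Kronecker symbol. This gives $\sigma_1=1$ and $\sigma_0\ge1-\max k_b/K-1/n^2$, which tends to 1 in a large network where no bond dominates $K$. A periodic chain is one example. An amorphous example is the contact network of spheres at the jamming threshold \cite{jam}, with $k_b$ proportional to contact force times length.

\section{Heat capacity of a solid at arbitrary temperature}

We now remove the restrictions to low temperature and to pair forces. Write the energy as
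\[
U=U_0+U_2+\sum_bR_b(\xi_b),
\]
where $b$ labels any local interaction, $\xi_b$ is the small set of independent relative displacements on which it depends, and $R_b$ is its anharmonic part. We take $\mathbf u=0$ to be the unique lowest minimum. For a metastable solid this means, as usual, that the $R_b$ are suitably continued outside the vibrational basin.

Let $\langle\cdots\rangle_T$ be the harmonic average at temperature $T$, so that $F_{\rm a}=-T\ln\langle e^{-\sum R_b/T}\rangle_T$. Since $C_v-n=-TF_{\rm a}''$ and $F_{\rm a}=O(T^2)$, Taylor's formula gives
\begin{equation}
\tilde A(T)\equiv-\frac{2F_{\rm a}}{nT^2}=\int_0^T\frac{2(T-T')}{T^2}\,\frac{C_v(T')-n}{nT'}\,{\rm d}T' .
\label{mean}
\end{equation}
The first factor in the integral is a normalized positive weight. Thus $\tilde A$ is the mean anharmonic slope of $C_v$ between 0 and $T$, and Eq.~(\ref{old}) would give $\tilde A=\alpha$.

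We use the geometric form of the Brascamp-Lieb inequality \cite{bl,ball,barthe}. Let $z$ be a standard Gaussian vector, and let orthogonal projections $\Pi_b$ and numbers $c_b>0$ satisfy $\sum c_b\Pi_b=I$. Then, for all nonnegative measurable functions $\psi_b$,
\begin{equation}
\Big\langle\prod_b\psi_b(\Pi_bz)^{c_b}\Big\rangle\le\prod_b\big\langle\psi_b(\Pi_bz)\big\rangle^{c_b}.
\label{BL}
\end{equation}
The inequality also holds if $\sum c_b\Pi_b\le I$, because the sum can be completed by rank-one projections with $\psi=1$ (see also Ref.~\cite{cdp}).

Write $\xi_b=V_bz$ and let $\Pi_b$ project onto the row space of $V_b$. Choosing $\psi_b=e^{-R_b/c_bT}$ bounds $F_{\rm a}$ from below. Jensen's inequality gives the Gibbs-Bogoliubov bound from above. Whenever the averages exist,
\begin{equation}
-T\sum_bc_b\ln\big\langle e^{-R_b/c_bT}\big\rangle_T\;\le\;F_{\rm a}\;\le\;\sum_b\langle R_b\rangle_T .
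\label{bounds}
\end{equation}
Linear terms whose sum over $b$ vanishes identically may be added to the $R_b$ to improve the lower bound.

Admissible weights always exist. Let $\Sigma_b=V_bV_b^{\rm T}$ be the harmonic covariance of $\xi_b$, let $\lambda_b$ be its smallest eigenvalue, and let $\kappa$ be the maximum of $\sum|\xi_b|^2/2U_2$. Then $\Pi_b=V_b^{\rm T}\Sigma_b^{-1}V_b\le V_b^{\rm T}V_b/\lambda_b$, so $c_b=\lambda_b/\kappa$ is admissible. With bounded force constants, these weights do not shrink with $N$ as long as $\kappa$ stays bounded. Each term in Eq.~(\ref{bounds}) is an integral over a few variables, and both sides vanish for a harmonic solid. Neither periodicity nor convexity has been assumed.

The bounds take a macroscopic form in the leading-term model, which underlies Eq.~(\ref{mar}). In this model $U=\sum k_bf(e_b)$, with $\sum k_be_b=0$ and $\gamma=-g/6$, and $Kf$ is the static compression curve. Now $\xi_b=e_b$ and $\Pi_b=v_bv_b^{\rm T}/s_b$. The weights $c_b=k_bs_b$ satisfy $\sum c_b\Pi_b=I$ exactly, and their sum is $n$. We apply Eq.~(\ref{bounds}) with $R_b=k_b[f(e_b)-e_b^2/2]$, subtracting $\lambda k_be_b$ from $R_b$ in the lower bound. If all amplitudes $s_b$ are equal, the result is
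\begin{equation}
\frac12-\frac1\theta\int\frac{{\rm d}x}{\sqrt{2\pi\theta}}\,e^{-x^2/2\theta}f(x)
\;\le\;\frac{\tilde AT}{2}\;\le\;
\inf_\lambda\,\ln\int\frac{{\rm d}x}{\sqrt{2\pi\theta}}\,e^{-[f(x)-\lambda x]/\theta},
\qquad\theta=\frac{\alpha T}{9\gamma}.
\label{chain}
\end{equation}
If the amplitudes differ, each side is evaluated at $\theta_b=s_bT$ and averaged with weights $c_b/n$, using one common $\lambda$.

The right side of Eq.~(\ref{chain}) is the result for a long one-dimensional chain of fixed length. Independent-bond pictures have been used as approximations \cite{swin}; here one appears as a rigorous limit for every network. Temperature, size and structure enter only through $\alpha T/\gamma$. This is a precise sense in which thermal expansion controls the anharmonic heat capacity, as Ref.~\cite{andr} anticipated.

For exponential bonds, $f=(e^{gx}-1-gx)/g^2$, the integrals are elementary. Taking $\lambda=g\theta/2$ and $y=1/(4\gamma\alpha T)$, we find at all temperatures
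\begin{equation}
\frac12-y\left(e^{1/2y}-1\right)\le\frac{\tilde AT}{2}\le\ln\frac{e^y\,\Gamma(y+\frac12)}{\sqrt{2\pi}\,y^y}.
\end{equation}
At low temperature this becomes $-\gamma\alpha\le\tilde A\le-\gamma\alpha/3$. These are the values $\sigma_0=0$ and $\sigma_0=1$ in Eq.~(\ref{steep}), now obtained uniformly in $N$.

\section{The origin of heat capacity above the Dulong-Petit value}

Equation (\ref{steep}) shows that two effects compete. The term $q/2$ is the softening of the bulk modulus at constant volume, which is the mechanism considered in Ref.~\cite{andr}. Its coefficient is half of the one found there, because inserting temperature-dependent frequencies in the harmonic free energy counts anharmonicity twice \cite{allen}. The negative term proportional to $\gamma$ is absent from Ref.~\cite{andr}.

At leading order in steepness, $A$ is positive for every network if $q>2\gamma$, and negative for every network if
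\begin{equation}
\frac q\gamma<\frac23-\frac{2\Delta}{1+\Delta}.
\label{sign}
\end{equation}
Morse and Lennard-Jones bonds have $q/\gamma=4/9$ and $20/63$. This is consistent with the negative slope found for Ar \cite{andr}. For Morse bonds with $\Delta=0$ we have $A/\alpha\le-\gamma/9+O(1)$, so Eq.~(\ref{old}) can be wrong in sign and by an arbitrarily large factor. A network of steep Morse bonds can start above the Dulong-Petit value only if its amplitudes vary enough from bond to bond, $\Delta\ge1/8$.

For equal amplitudes the threshold in Eq.~(\ref{sign}) holds at all temperatures. In the leading-term model with equal $s_b$, for any size, dimension and topology,
\begin{equation}
f''\ge0\ \text{and}\ (f'')^{1/3}\ \text{convex}\quad\Longrightarrow\quad\tilde A(T)\le0\ \text{ for all }T>0 .
\label{crit}
\end{equation}
The inequality is strict if $g\ne0$. Where $f''>0$, the hypothesis reads $f''f''''\ge\frac23(f''')^2$. For $\gamma>0$ this is $q\le2\gamma/3$ along the compression curve. Morse and Lennard-Jones bonds satisfy it near equilibrium but not near rupture. The statement covers them once $(f'')^{1/3}$ is continued convexly beyond that range.

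To prove Eq.~(\ref{crit}), note that a convex function lies above its tangent. Hence $f''(x)\ge(1+gx/3)_+^3$, where $t_+=\max(t,0)$. If $g=0$, then $f\ge x^2/2$ and $F_{\rm a}\ge0$. Otherwise, integrating twice gives
\[
f(x)\ge\frac9{g^2}\,\varphi\!\left(\frac{gx}3\right),\qquad
\varphi(x)=\frac{(1+x)_+^5-1-5x}{20}.
\]
By Eq.~(\ref{chain}) with $\beta=9/g^2\theta$, it is enough to find, for each $\beta>0$, a value of $\lambda$ such that
\begin{equation}
J=\sqrt{\frac\beta{2\pi}}\int e^{-\beta[\varphi(\xi)-\lambda\xi]}\,{\rm d}\xi<1 .
\label{J}
\end{equation}
This is done in the Appendix. The exponent $1/3$ is optimal. If $f''=(1+x)_+^{c}$ with $1<c<3$, then $h<2g^2/3$, and a long periodic chain has $A\to s(g^2/6-h/4)>0$.

We next show that some restriction on the forces is unavoidable in a relation such as Eq.~(\ref{main}). Take any solid that dilates uniformly. For each triple of neighbors that is not collinear, let $\chi$ be the change in the cosine of the bond angle. Add the energy $\epsilon\sum\chi^4$, cut off smoothly outside a small neighborhood of $\chi=0$. Dilation preserves angles, so the static energy and the second- and third-order force constants are unchanged at every volume. The same is then true of $\alpha$, $\gamma$, $q$, $B(P)$ and all phonon frequencies. By Eq.~(\ref{pert}), however, $nA$ changes by $-6\epsilon\sum\langle\chi^2\rangle^2$, which takes every real value. No function of these data can therefore give even the sign of $A$ for general interactions. Equation (\ref{bounds}) still applies to such solids.

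Finally, we claim no closed relation for liquids. In the basin picture \cite{sw}, the law of total variance splits the heat capacity of a viscous liquid into the mean vibrational heat capacity of its basins and ${\rm Var}(E_i)/T^2$, where $E_i$ is the mean energy of basin $i$. Our results concern the first part. The second is nonnegative and is an equilibrium property, so slow relaxation does not make it small.

\section{Summary}

We have replaced the estimate $C_v\approx3N(1+\alpha T)$ by an exact relation for uniformly dilating solids with pair forces, in which the three-phonon sum is confined to an explicit interval. For crystals and glasses with arbitrary local interactions, we have bounded the temperature-averaged heat capacity from both sides without perturbation theory. In the leading-term model with equal bond amplitudes, the bounds depend only on the compression curve and $\alpha T/\gamma$. Such a network stays below the Dulong-Petit value on average, at every temperature, if $q\le2\gamma/3$ along that curve, and the constant $2/3$ cannot be increased.

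\appendix
\section{Proof of Eq.~(\ref{J})}

Symbols other than $\varphi$, $\beta$, $\lambda$ and $J$ are local to this Appendix.

{\it Choice of $\lambda$.} Choose $\delta\in(0,1)$ so that $\beta=b(1-\delta)^5$ with $b=3/(2\delta)$. This is possible for every $\beta>0$. Set $\lambda=[(1-\delta)^{-4}-1]/4$ and substitute $1+\xi=(1+x)/(1-\delta)$. Then $\beta[\varphi(\xi)-\lambda\xi]=b[\varphi(x)-\varphi(-\delta)]$, so $J=je^{-\Psi}$ with
\[
j=\sqrt{\frac b{2\pi}}\int e^{-b\varphi(x)}{\rm d}x,\qquad
\Psi=-\tfrac32\ln(1-\delta)-b\varphi(-\delta).
\]
Since $\varphi(-\delta)=\delta^2/2-\delta^3/2+\delta^4/4-\delta^5/20$, we have $\Psi\ge\frac34\delta+\frac32\delta^2+\frac18\delta^3$. Therefore
\begin{equation}
e^\Psi\ge1+\Psi+\tfrac12\Psi^2\ge1+\tfrac34\delta+\tfrac{57}{32}\delta^2+\tfrac54\delta^3 .
\label{a1}
\end{equation}

Let $y$ be the half-length of the interval on which $\varphi\le u/2$, and put $v=\sqrt u$. We show below that
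\begin{equation}
y\le W(v)=v+\tfrac38v^3+\tfrac4{15}v^5+\tfrac1{25}v^7 .
\label{a2}
\end{equation}
Given this,
\[
\int e^{-b\varphi}{\rm d}x=\int_0^\infty2y\,bv\,e^{-bv^2/2}{\rm d}v\le2\int_0^\infty W'(v)e^{-bv^2/2}{\rm d}v ,
\]
and hence
\[
j\le1+\frac9{8b}+\frac4{b^2}+\frac{21}{5b^3}=1+\tfrac34\delta+\tfrac{16}9\delta^2+\tfrac{56}{45}\delta^3 .
\]
Because $16/9<57/32$ and $56/45<5/4$, Eq.~(\ref{a1}) gives $J<1$.

{\it Equation (\ref{a2}) for $u\le2/5$.} In this range the ends of the interval are $1+x=m\pm y$ with $m\ge y$, and $Y=y^2\le\sqrt5/4<0.56$. Subtracting and adding the equations $\varphi=u/2$ at the two ends gives
\[
m^2=S-Y,\qquad 1-\tfrac52u=m\left(1-2SY+0.8Y^2\right),\qquad S=\sqrt{1+0.8Y^2}.
\]
All inequalities below are for $0\le Y\le0.56$, and all decimals are exact. We have $1+0.4Y^2-0.08Y^4\le S\le1+0.4Y^2$. The upper bound implies $m\le1-0.5Y+0.075Y^2+0.06Y^3$, as is seen by squaring. Both factors in $1-\frac52u$ are nonnegative, so
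\begin{align*}
1-\tfrac52u&\le(1-0.5Y+0.075Y^2+0.06Y^3)(1-2Y+0.8Y^2-0.8Y^3+0.16Y^5)\\
&\le1-2.5Y+1.875Y^2-1.29Y^3+0.34Y^4+0.148Y^5 .
\end{align*}
The omitted terms are $Y^6(-0.128+0.012Y+0.0096Y^2)\le0$. Since $0.016+0.014Y-0.0592Y^2>0$, it follows that
\[
u\ge Yz,\qquad z=1-0.75Y+0.5Y^2-0.15Y^3 .
\]
Expanding the powers of $z$ and using $Y\le0.56$ in the higher terms gives
\begin{align*}
z^2&\ge1-1.5Y+1.56Y^2-1.05Y^3+0.39Y^4,\\
z^3&\ge1-2.25Y+3.18Y^2-3.13Y^3+1.56Y^4 .
\end{align*}
Also $z\ge1-a$ with $a=0.75Y-0.416Y^2$, and $0.517Y\le a\le0.29$. Hence
\[
z^4\ge1-4a+4.84a^2\ge1-3Y+2.9Y^2 .
\]
Finally, $W^2\ge u+0.75u^2+0.67u^3+0.28u^4$. Combining these bounds,
\begin{align*}
W^2-Y&\ge Y\left(z-1+0.75Yz^2+0.67Y^2z^3+0.28Y^3z^4\right)\\
&\ge Y^3\left(0.045-0.21Y+0.5Y^2-Y^3+Y^4\right)\\
&=Y^3\left[Y^2(Y-0.5)^2+(0.5Y-0.21)^2+0.0009\right]\ge0 .
\end{align*}

{\it Equation (\ref{a2}) for $u\ge2/5$.} At $u=2/5$ the ends are $1+x=0$ and $1+x=5^{1/4}$, where $\varphi'=-1/4$ and $1$. By convexity, ${\rm d}y/{\rm d}u\le\frac14(4+1)=\frac54$ from there on. Using $v^4\ge0.8v^2-0.16$, we have
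\[
W'(v)\ge1+\tfrac98v^2+\tfrac43v^4\ge0.78+2.19v^2\ge\tfrac52v .
\]
Thus ${\rm d}W/{\rm d}u=W'/2v\ge\frac54$, and Eq.~(\ref{a2}) holds for all $u$. This completes the proof.

\begin{thebibliography}{99}
\bibitem{marad} A. A. Maradudin, P. A. Flinn and R. A. Coldwell-Horsfall, Ann. Phys. (N.Y.) {\bf 15}, 337 and 360 (1961).
\bibitem{leib} G. Leibfried and W. Ludwig, Solid State Phys. {\bf 12}, 275 (1961).
\bibitem{cowley} R. A. Cowley, Adv. Phys. {\bf 12}, 421 (1963).
\bibitem{andr} E. I. Andritsos, E. Zarkadoula, A. E. Phillips, M. T. Dove, C. J. Walker, V. V. Brazhkin and K. Trachenko, J. Phys.: Condens. Matter {\bf 25}, 235401 (2013); arXiv:1302.3477.
\bibitem{tb} K. Trachenko and V. V. Brazhkin, Phys. Rev. B {\bf 83}, 014201 (2011).
\bibitem{barron} T. H. K. Barron, in {\it Lattice Dynamics}, edited by R. F. Wallis (Pergamon, 1965).
\bibitem{allen} P. B. Allen, Phys. Rev. B {\bf 92}, 064106 (2015).
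\bibitem{stacey} F. D. Stacey and D. G. Isaak, J. Geophys. Res. {\bf 108}, 2440 (2003).
\bibitem{swin} T. D. Swinburne {\it et al.}, Phys. Rev. B {\bf 102}, 100101(R) (2020).
\bibitem{dsouza} R. Dsouza, T. D. Swinburne and J. Neugebauer, arXiv:2611.32609.
\bibitem{morris} J. R. Morris and K. M. Ho, Phys. Rev. Lett. {\bf 74}, 940 (1995).
\bibitem{calero} C. Calero, C. Knorowski and A. Travesset, J. Chem. Phys. {\bf 144}, 124102 (2016).
\bibitem{jam} C. P. Goodrich, A. J. Liu and S. R. Nagel, Phys. Rev. Lett. {\bf 109}, 095704 (2012).
\bibitem{bl} H. J. Brascamp and E. H. Lieb, Adv. Math. {\bf 20}, 151 (1976).
\bibitem{ball} K. Ball, in {\it Geometric Aspects of Functional Analysis}, Lecture Notes in Mathematics {\bf 1376} (Springer, 1989), p. 251.
\bibitem{barthe} F. Barthe, Invent. Math. {\bf 134}, 335 (1998).
\bibitem{cdp} W.-K. Chen, N. Dafnis and G. Paouris, Adv. Math. {\bf 280}, 643 (2015).
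\bibitem{sw} F. H. Stillinger and T. A. Weber, Phys. Rev. A {\bf 25}, 978 (1982).
\end{thebibliography}

\end{document}
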